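\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ngl}{\mathrm{neg}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\cp}{cap}

\begin{document}
\title{\bf Edgeworth Expansions for the Boundary of the Range of Transient Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

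\begin{abstract}
For every $d\ge3$, we expand to all orders the law of the size of the boundary of the range of simple random walk on $\Z^d$, both pointwise and in total variation. In particular, the Kolmogorov distance to the normal law is equivalent to a constant times $n^{-1/2}$ when $d\ge4$, and to $0.48\ldots\times(\log n)^{-3/2}$ when $d=3$. We also find the asymptotics of every cumulant, and the second term of the variance.
\end{abstract}

\section{Introduction}
Consider a simple random walk $(S_n)$ on $\Z^d$, $d\ge3$, with range $\R_n=\{S_0,\dots,S_n\}$. The boundary $\partial R$ of a set $R$ consists of the sites of $R$ with a neighbor outside $R$, and we study
\[
X_n=|\partial\R_n|.
\]
This variable governs the entropy of the range \cite{BKYY}, and it is the energy in the polymer model of \cite{BY}. Its law of large numbers is due to Okada \cite{Ok} (see also \cite{DGK}). Our starting point is the following description of its fluctuations, where $\psi_3(n)=\sqrt n$, $\psi_4(n)=\log n$, and $\psi_d(n)=1$ for $d\ge5$.

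\begin{theorem}[Asselah and Schapira \cite{AS}]\label{th-AS}
There is $a_1$ such that $\E X_n=a_1n+O(\psi_d(n))$. If $d\ge4$, then $X_n$ satisfies a Central Limit Theorem, and for some $a_2>0$,
\begin{equation}\label{AS-var}
\var X_n=a_2n+O(\sqrt n\,\psi_d(n)).
\end{equation}
If $d=3$, then $cn\le\var X_n\le Cn\log n$ for large $n$.
\end{theorem}

For the volume $|\R_n|$, Jain and Pruitt \cite{JP} proved a Central Limit Theorem for $d\ge3$. The variance is then equivalent to a positive multiple of $n\log n$ if $d=3$, and of $n$ if $d\ge4$. An almost sure invariance principle for $d=3$ is in \cite{BK}. In the physics literature, van Wijland and Hilhorst \cite{WH} used generating functions and a scaling approximation to compute means and covariances of local functionals of the range. The constant $\theta$ below, and the two leading terms of the variance for $d=3$, are found there.

Here we replace the Central Limit Theorem by a complete asymptotic expansion of the probabilities $\pp(X_n=m)$, valid in all transient dimensions. We first need some notation. Let $V$ consist of the origin and its neighbors. For $A\subset V$, let $e_A(u)=\pp_u(S_k\notin A\ \forall k\ge1)$ and $\cp(A)=\sum_{u\in A}e_A(u)$. By inclusion-exclusion,
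\begin{equation}\label{incl}
\ind\{x\in\partial R\}=\sum_{\emptyset\ne A\subset V}c_A\,\ind\{R\text{ meets }x+A\},\qquad c_A=\ind\{A=\{0\}\}+(-1)^{|A|}.
\end{equation}
We set $\theta=\sum_Ac_A\cp(A)^2$, and check in Section~\ref{sec-not} that $\theta>0$. We write $\overline\xi=\xi-\E\xi$. Finally, $Z_n(t)=\E e^{itX_n}$, the $k$-th cumulant of $X_n$ is $\kappa_k(n)$, and $\sigma_n^2=\kappa_2(n)$.

Our first result says that $\log Z_n$ is almost additive when $d\ge4$. The reason is that all contacts between two pieces of the path can be found by looking at the walk at polylogarithmically many, adaptively chosen, times.

\begin{proposition}\label{prop-4}
Let $d\ge4$, $K\ge3$ and $M\ge1$. There is $C$ such that, for large $N$, the functions $Z_n$, $n\le N$, have no zero in $|t|\le M\sqrt{\log N/N}$, and on this interval
\[
\big|\partial_t^k(\log Z_{a+b}-\log Z_a-\log Z_b)\big|\le(\log N)^C\qquad(a,b\ge1,\ a+b\le N,\ k\le K).
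\]
Consequently, for every $k$ there are $a_k$ and $C_k$ with
\begin{equation}\label{cum4}
\kappa_k(n)=a_kn+O\big((\log n)^{C_k}\big).
\end{equation}
\end{proposition}

In dimension three, the logarithm affects only the second cumulant. The next statement is a local form of the mod-Gaussian convergence of \cite{JKN}. Set $\alpha=\sqrt{27/(2\pi^2)}$.

\begin{proposition}\label{prop-3}
Let $d=3$. There are $t_0,\delta>0$ such that
\[
\Psi_n(t)=e^{\sigma_n^2t^2/(2n)}\,\E e^{it\overline X_n/\sqrt n}
\]
converges uniformly on $[-t_0,t_0]$, with each of its derivatives and at speed $O(n^{-\delta})$, to a smooth function without zeros. Moreover $|Z_n(t/\sqrt n)|\le Cn^{-\delta}$ for $t_0\le|t|\le\log n$. For $k\ge3$,
\begin{equation}\label{cum3}
\kappa_k(n)=\gamma_k(\alpha\theta)^kn^{k/2}+O(n^{k/2-\delta})
\end{equation}
for some constants $\gamma_k$. With $\mathcal I=\frac{\pi^2}{12}-\mathrm{Li}_2(\frac13)+\frac12\mathrm{Li}_2(\frac19)$, one has
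\begin{equation}\label{gamma3}
\gamma_3=-\frac1{\sqrt\pi}\Big(32\,\mathcal I+11-4\log\frac43-12\log2-\frac{16}\pi\Big)=-7.26\ldots
\end{equation}
\end{proposition}

For the variance we identify the term which follows the leading one. This gives the sharp form of \eqref{AS-var}.

\begin{theorem}\label{th-var}
For some $\delta>0$ and some real $b=b(d)$,
\[
\var X_n=\begin{cases}
\alpha^2\theta^2\,n(\log n+b)+O(n^{1-\delta})&\text{if }d=3,\\
a_2n-\big(64\,\theta^2\pi^{-4}+o(1)\big)(\log n)^2&\text{if }d=4,\\
a_2n+b+O(n^{2-d/2})&\text{if }d\ge5.
\end{cases}
\]
\end{theorem}

We come to the main result. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, $H_p=(-1)^p\varphi^{(p)}/\varphi$ the Hermite polynomials, and $\lambda_k=\kappa_k(n)/\sigma_n^k$. The Edgeworth density of order $r\ge0$ is
\[
\cE_{n,r}(x)=\varphi(x)\sum H_{3j_3+4j_4+\cdots}(x)\prod_{k\ge3}\frac1{j_k!}\Big(\frac{\lambda_k}{k!}\Big)^{j_k},
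\]
where the sum is over nonnegative integers $j_3,j_4,\dots$ with $\sum_k(k-2)j_k\le r$.

\begin{theorem}\label{th-main}
Let $d\ge3$, and write $x_m=(m-\E X_n)/\sigma_n$. For every $r\ge0$, the two quantities
\[
\sup_{m\in\Z}\big|\sigma_n\pp(X_n=m)-\cE_{n,r}(x_m)\big|\quad\text{and}\quad\sum_{m\in\Z}\Big|\pp(X_n=m)-\frac{\cE_{n,r}(x_m)}{\sigma_n}\Big|
\]
are $O(n^{-(r+1)/2})$ if $d\ge4$, and $O((\log n)^{-(r+3)/2})$ if $d=3$.
\end{theorem}

The case $r=0$ is a local limit theorem. The case $r=1$ gives the exact speed in the Central Limit Theorem.

\begin{corollary}\label{cor}
We have
\[
\sup_x\big|\pp(\overline X_n\le x\sigma_n)-\Phi(x)\big|=\frac1{6\sqrt{2\pi}}\times\begin{cases}
|\gamma_3|(\log n)^{-3/2}+O((\log n)^{-2})&\text{if }d=3,\\
(3a_2+|a_3|)\,a_2^{-3/2}n^{-1/2}+O(n^{-1})&\text{if }d\ge4.
\end{cases}
\]
\end{corollary}

\begin{remark}
All statements and proofs apply to $|\R_n|$ as well, with $c_A=\ind\{A=\{0\}\}$ and with the same constants $\gamma_k$. We have not optimized the exponents $C_k$ and $\delta$.
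\end{remark}

Section~\ref{sec-not} collects basic estimates. Section~\ref{sec-4} proves Proposition~\ref{prop-4}. Section~\ref{sec-3} treats dimension three, except for the values of $\alpha$ and $\gamma_3$, which are computed in the Appendix. Section~\ref{sec-var} proves Theorem~\ref{th-var} for $d\ge4$, and Section~\ref{sec-edge} proves Theorem~\ref{th-main} and its corollary.

\section{Notation and Prerequisites}\label{sec-not}
We extend the walk to negative times. The Euclidean norm is $|x|$, and $\langle x\rangle=1+|x|$. Positive constants $c,C$ may change from line to line. Let $p_n(x)=\pp(S_n=x)$, $G_n=\sum_{k\le n}p_k$ and $G=G_\infty$. We use the Gaussian bounds
\begin{equation}\label{gauss}
p_n(x)\le Cq_n(x),\quad q_n(x):=\frac{e^{-c|x|^2/(1+n)}}{(1+n)^{d/2}},\qquad\sum_{k\le n}q_k(x)\le C\frac{e^{-c|x|^2/n}}{\langle x\rangle^{d-2}}.
\end{equation}
Let $\omega=(d/2\pi)^{d/2}$. If $|x|\le cn$ and $x$ has the parity of $n$, then
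\begin{equation}\label{lclt}
p_n(x)=2\omega n^{-d/2}\exp\Big(-\frac{d|x|^2}{2n}+O\Big(\frac1n+\frac{|x|^4}{n^3}\Big)\Big).
\end{equation}
This is \cite[Theorem 2.3.11]{LL} for the walk at even times, and odd times follow by averaging over one step.

Intervals $I=[a,b]$ have integer endpoints. We set $|I|=b-a$, $S_I=S_b-S_a$, $\R(I)=\{S_a,\dots,S_b\}$ and $X(I)=|\partial\R(I)|$. If $|I|\ge2$, its \emph{halves} are obtained by cutting at $a+\lfloor|I|/2\rfloor$, and have length at most $\frac23|I|$. Iterating, as in Le Gall's decomposition \cite{LG}, gives the \emph{tree} of $I$.

In a \emph{partition} $\cP$ of $[0,n]$, consecutive intervals share an endpoint. By \eqref{incl}, the \emph{cross term} of $\cP$ is
\begin{equation}\label{cross}
Y_\cP:=X_n-\sum_{I\in\cP}X(I)=-\sum_Ac_A\sum_x\big(\#\{I\in\cP:\R(I)\text{ meets }x+A\}-1\big)_+.
\end{equation}
A \emph{contact} is a pair of times $(i,j)$ with $|S_i-S_j|\le2$. Define
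\[
W_{r,N}(s)=\#\{(i,j):\ s-N\le i\le s\le j\le s+N,\ |S_i-S_j|\le r\}.
\]
Then $|Y_\cP|\le C\sum_sW_{2,n}(s)$, where $s$ runs over the endpoints of $\cP$.

\begin{lemma}\label{lem-W}
Let $\psi(N)=\sqrt N$ if $d=3$, and $\psi(N)=\log N$ if $d\ge4$. For all integers $r,p\ge1$ and $N\ge2$, we have $\E[W_{r,N}(s)^p]\le(p!)^2(Cr^4\psi(N))^p$.
\end{lemma}
\begin{proof}
Let $\ell,\ell'$ be the occupation measures of the $N$ steps before and after $s$, seen from $S_s$. They are independent. If $B_z$ is the ball of center $rz$ and radius $dr$, then $W_{r,N}(s)\le\sum_{z\in\Z^d}\ell(B_z)\ell'(B_z)$. By \eqref{gauss}, an $N$-step walk started in $B_y$ spends in $B_{y+z}$ a mean time at most $g(z)=Cr^2\langle z\rangle^{2-d}e^{-c|z|^2/N}$. Ordering the visits gives Kac's bound
\[
\E\prod_{k\le p}\ell(B_{z_k})\le\sum_{\pi}\prod_{k\le p}g(z_{\pi(k)}-z_{\pi(k-1)}),
\]
where $\pi$ runs over permutations and $z_{\pi(0)}=0$. Square, sum over $z_1,\dots,z_p$, and use $\sum_zg(z)^2\le Cr^4\psi(N)$.
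\end{proof}

We now check that $\theta>0$. With $f(R)=\ind\{0\in\partial R\}$, any two sets satisfy
\[
\sum_Ac_A\ind\{R\text{ and }R'\text{ both meet }A\}=f(R)+f(R')-f(R\cup R')\ge f(R)f(R').
\]
Also $f(R)\ge\ind\{0\in R,\ v\notin R\}$ for a neighbor $v$ of $0$. Take two independent infinite ranges started at $x$. Each meets $A$ with probability $(\cp(A)+o(1))G(x)$ as $x\to\infty$, by a last exit decomposition. Hence
\[
\theta\ge\big(\cp\{0,v\}-\cp\{v\}\big)^2=\Big(\frac2{G(0)+G(v)}-\frac1{G(0)}\Big)^2>0.
\]

\section{Cumulants in Dimension Four and Larger}\label{sec-4}
This section proves Proposition~\ref{prop-4}. An integer $J\ge K$ will be chosen in terms of $K,M,d$, and $N$ is large in terms of all of these. Set
\[
L=(\log N)^2,\qquad T=M\sqrt{\log N/N},\qquad\rho=L^{-10J-20},\qquad\eta=\rho L^{12}.
\]
We measure functions of $t\in[-T,T]$ with the submultiplicative norm
\[
\|f\|=\sum_{k=0}^K\frac{\rho^k}{k!}\sup_{|t|\le T}|f^{(k)}(t)|.
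\]
Let $\ee(y)$ be the function $t\mapsto e^{ity}$, so that $\|\ee(y)\|\le C(1+|y|)^K$. If $1\le y\le1/\rho$ and $|y_j|\le y$, then
\begin{equation}\label{small}
\|1-\ee(y_1)\|\le3\rho y,\qquad\Big\|\prod_{j=1}^J(1-\ee(y_j))\Big\|\le CT^{J-K}y^J.
\end{equation}
The first bound uses $T\le\rho$. The second holds because a derivative of order at most $K$ leaves at least $J-K$ factors undifferentiated.

\subsection{Revealing the contacts}
Let $\Omega$ be the event that $|S_j-S_i|\le L\sqrt{j-i}$ for $-N\le i\le j\le2N$, and that $W_{r,2N}(s)\le r^4L^5$ for $0\le s\le N$ and $1\le r\le N$. Hoeffding's inequality and Lemma~\ref{lem-W}, with $p$ of order $L^2$, give $\pp(\Omega^c)\le e^{-cL^2}$.

Given a partition $\cP$ of $[0,n]$, $n\le N$, whose intervals we call blocks, we refine it by the following rule. Suppose that the current partition has intervals $I,I'$, lying in different blocks, with
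\[
|I|\ge\max(2,|I'|)\quad\text{and}\quad|S_{\min I}-S_{\min I'}|\le3L\sqrt{|I|}.
\]
Then replace the leftmost such $I$ by its halves, and repeat. Call $\cP^+$ the final partition. The rule reads the walk only at endpoints of $\cP^+$. Let $\widehat Y_\cP$ be the right side of \eqref{cross} when each $\R(I)$ is replaced by the positions at the endpoints of $\cP^+$ lying in $I$. Always $|\widehat Y_\cP|\le CN$.

\begin{lemma}\label{lem-explore}
On $\Omega$, we have $\widehat Y_\cP=Y_\cP$, $|Y_\cP|\le L^6|\cP|$ and $|\cP^+|\le L^{10}|\cP|$.
\end{lemma}
\begin{proof}
Take a contact between intervals $I,I'\in\cP^+$ in different blocks, with $|I'|\le|I|$. Then $|S_{\min I}-S_{\min I'}|\le2L\sqrt{|I|}+2$. Since the rule has stopped, $|I|=|I'|=1$, so both times of the contact are endpoints of $\cP^+$. If $x+A$ is met by two blocks, each visit to it belongs to such a contact. This proves the first claim. The second follows from the bound on $W_{2,2N}$.

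For the third, fix a block and one generation of its tree. The intervals of this generation that get cut have disjoint interiors, and lengths in $[u,2u]$ for some integer $u\ge1$. For each such $I$ there is a time $j$, outside the interior of the block, with $|S_j-S_{\min I}|\le3L\sqrt{2u}$. Suppose that $j\ge s$, where $s$ is the right end of the block; the other case is symmetric. All pairs $(i,j')$ with $\min I\le i<\max I$ and $j\le j'<j+u$ are counted in $W_{r,2N}(s)$, where $r=\lceil8L\sqrt u\rceil$. There are at least $u^2$ of them, and different $I$ give different pairs. So at most $2r^4L^5/u^2\le CL^9$ intervals of this generation are cut. There are $O(\log N)$ generations.
\end{proof}

\subsection{Induction on the scale}
When $Z_m$ has no zero in $[-T,T]$, define
\[
g_m(y)=\E[\ee(X_m)\mid S_m=y]/Z_m-1.
\]
In particular $g_1=0$. If $m\ge2$ and the halves of $[0,m]$ have lengths $a,b$, define
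\[
R_m=\frac{Z_m}{Z_aZ_b},\qquad f_m(y)=g_m(y)-\E[g_a(S_a)+g_b(S_m-S_a)\mid S_m=y].
\]
Both $f_m$ and $g_m$ are even in $y$, and $\E f_m(S_m)=\E g_m(S_m)=0$.

Let $\varepsilon_\ell=N^{D\ell}e^{-cL^2}$, where $D$ is a large constant. We only need $\ell=O(\log N)$, so $\varepsilon_\ell$ is smaller than any fixed negative power of $N$. We prove by induction on $\ell$ that, for $2\le m\le\min(N,(3/2)^\ell)$, the function $Z_m$ has no zero in $[-T,T]$ and
\begin{equation}\label{hyp}
\|R_m-1\|\le\eta,\qquad\pp(\|f_m(S_m)\|>\rho L^7)\le\varepsilon_\ell,\qquad\pp(\|g_m(S_m)\|>\eta)\le\varepsilon_\ell.
\end{equation}
There is nothing to prove for $\ell=0$. Assume the claim at level $\ell$. We write $\ngl$ for any nonnegative random variable of mean at most $N^C\varepsilon_\ell$, with $C$ independent of $\ell$ and $D$. Bounds with such an error are preserved by conditional expectation.

\medskip\noindent\underline{Step 1.} We start with a crude bound. For $m$ as in \eqref{hyp}, $\log Z_m$ is the sum of $2itm$ and of $m-1$ terms $\log R_{|I|}$, each of norm at most $1$. Thus $\rho^k|\partial_t^k\log Z_m|\le CN$ for $k\le K$. Taylor's formula and $\var X_m\le Cm$ give
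\[
\log|Z_m(t)|\ge-CNT^2-CN(T/\rho)^3\ge-CM^2\log N-1.
\]
Differentiating $\exp(-\log Z_m)$, we obtain
\begin{equation}\label{crude}
\|1/Z_m\|\le N^B,
\end{equation}
where the integer $B$ depends on $K,M,d$ but not on $J$. We now fix $J=4B+3K+4$.

\medskip\noindent\underline{Step 2.} Let $n=a+b\le N$, with arbitrary $1\le a,b\le(3/2)^\ell$. We claim that
\begin{equation}\label{key}
\Big\|\frac{\E[\ee(X_n)\mid S_a,S_n]}{Z_aZ_b}-(1+g_a(S_a))(1+g_b(S_n-S_a))\Big\|\le C\rho L^6+\ngl.
\end{equation}
Let $\cP_0=\{[0,a],[a,n]\}$ and $\cP_{j+1}=\cP_j^+$. Let $\cG_j$ be generated by $\cP_j$ and the positions at its endpoints. These positions determine the whole construction up to $\cP_j$. Hence the $\cG_j$ increase, and given $\cG_j$ the pieces of the walk over the intervals of $\cP_j$ are independent bridges.

Set $X^{(j)}=\sum_{I\in\cP_j}X(I)$ and $U_j=1-\ee(-\widehat Y_{\cP_j})$. The latter is $\cG_{j+1}$-measurable. On $\Omega$, we have $\ee(X_n)=\ee(X^{(j)})+U_j\ee(X_n)$ for each $j$, so that
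\begin{equation}\label{expand}
\ee(X_n)=\sum_{j=0}^{J-1}U_0\cdots U_{j-1}\,\ee(X^{(j)})+U_0\cdots U_{J-1}\,\ee(X_n).
\end{equation}
Divide by $Z_aZ_b$. By \eqref{crude}, every term then has norm at most $N^C$, so $\Omega^c$ contributes $\ngl$. On $\Omega$ the last term has norm at most $1/N$, by \eqref{small}, Lemma~\ref{lem-explore} and the choice of $J$. The conditional expectation of the $j$-th term given $\cG_j$ is
\begin{equation}\label{jterm}
U_0\cdots U_{j-1}\cdot\frac{\prod_{I\in\cP_j}Z_{|I|}}{Z_aZ_b}\cdot\prod_{I\in\cP_j}\big(1+g_{|I|}(S_I)\big).
\end{equation}
For $j=0$ this is the product in \eqref{key}.

Outside an event of probability at most $3N\varepsilon_\ell$, the event $\Omega$ holds, and $\|g_{|I|}(S_I)\|\le\eta$ for all $I$ in the trees of $[0,a]$ and $[a,n]$. Then $|\cP_j|\le2L^{10j}$. The fraction in \eqref{jterm} is a product of $|\cP_j|-2$ factors $R_m^{-1}$. Since $\eta L^{10J}\to0$, the last two factors of \eqref{jterm} have norm at most $2$. Finally $\|U_0\|\le6\rho L^6$ and $\|U_j\|\le1$ for $j<J$, by \eqref{small}. Conditioning on $\cG_0$ proves \eqref{key}.

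The variables $g_a(S_a)$ and $g_b(S_n-S_a)$ are independent and centered. Taking expectations in \eqref{key} thus gives
\begin{equation}\label{ratio}
\|Z_{a+b}/(Z_aZ_b)-1\|\le C\rho L^6.
\end{equation}

\medskip\noindent\underline{Step 3.} Let $2\le n\le\min(N,(3/2)^{\ell+1})$, and let $a,b$ be the lengths of the halves of $[0,n]$. By \eqref{ratio}, $Z_n$ has no zero and $\|R_n-1\|\le\eta$. Condition \eqref{key} on $S_n$, and multiply by $R_n^{-1}=1+O(\rho L^6)$. The product $g_ag_b$ has norm at most $\eta^2+\ngl$, and $\eta^2\le\rho$. We get $\|f_n(S_n)\|\le C\rho L^6+\ngl$, and so by Markov's inequality
\begin{equation}\label{fn}
\pp(\|f_n(S_n)\|>\rho L^7)\le N^C\varepsilon_\ell.
\end{equation}

\medskip\noindent\underline{Step 4.} Iterating the definition of $f_m$ gives
\begin{equation}\label{tele}
g_n(S_n)=\sum_I\E[f_{|I|}(S_I)\mid S_n],
\end{equation}
where $I$ runs over the intervals of length at least $2$ in the tree of $[0,n]$. For $m=|I|$, we claim that
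\begin{equation}\label{bridge}
\|\E[f_m(S_I)\mid S_n]\|\le C\rho L^{11}\frac mn+\ngl.
\end{equation}
Let $\tilde f(u)=f_m(u)\ind\{\|f_m(u)\|\le\rho L^7,\ |u|\le L\sqrt m\}$, which is even. As $\|f_m\|\le N^C$ everywhere, \eqref{hyp} and \eqref{fn} show that $\|(f_m-\tilde f)(S_I)\|$ and $\|\E\tilde f(S_I)\|$ are both $\ngl$. This gives \eqref{bridge} when $L^4m>n$. If $L^4m\le n$, then \eqref{lclt} yields, for $|y|\le L\sqrt n$ and $|u|\le L\sqrt m$ of the right parities,
\[
\frac{p_{n-m}(y-u)}{p_n(y)}=1+d\,\frac{y\cdot u}n+O\Big(L^4\frac mn\Big).
\]
Sum this against $p_m(u)\tilde f(u)$. The constant term gives $\E\tilde f(S_I)$, and the linear term vanishes by evenness. The event $|S_n|>L\sqrt n$ contributes $\ngl$. This proves \eqref{bridge}. (The same cancellation drives the inductive approach to the lace expansion \cite{HHS}.)

Since $\sum_I|I|\le Cn\log N$, \eqref{tele} gives $\|g_n(S_n)\|\le\eta/2+\ngl$. By Markov's inequality and \eqref{fn}, \eqref{hyp} holds at level $\ell+1$, provided $D$ is large enough. The induction is complete.

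\medskip
Now \eqref{ratio} holds for all $a+b\le N$. Thus $\|\log Z_{a+b}-\log Z_a-\log Z_b\|\le1$, and the $k$-th derivative is at most $k!\rho^{-k}$, as required. Taking $t=0$ and $N=a+b$ gives $|\kappa_k(a+b)-\kappa_k(a)-\kappa_k(b)|\le C(\log(a+b))^C$. Hammersley's lemma \cite{H} states that $u_n/n$ has a limit when $u_{a+b}\le u_a+u_b+h(a+b)$, with $h$ nondecreasing and $\sum h(n)/n^2<\infty$. So $\kappa_k(n)/n$ has a limit $a_k$. Summing the errors along $n,2n,4n,\dots$ shows that $a_k$ is finite, and gives \eqref{cum4}.\qed

\section{Cumulants in Dimension Three}\label{sec-3}
Here $d=3$. We treat $|\partial\R_n|$ and $|\R_n|$ together with a third functional, used in the Appendix. Let $(\tau_i)$ be independent mean one exponential variables, independent of the walk, and set
\[
u_I(x)=\sum_{\min I\le i<\max I}\tau_i\ind\{S_i=x\},\qquad Q(I)=\sum_x\big(\tfrac12u_I(x)^2-G(0)u_I(x)\big).
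\]
The third functional is $X=-Q$, for which we put $\theta=1$. In this section $X$ is any of the three, $\widehat X_n=\overline X_n/\sqrt n$, and $v_n=\E\widehat X_n^2$.

For adjacent intervals $I,I'$ of length at most $n$, let $Y=X(I\cup I')-X(I)-X(I')$. For $X=-Q$ this is $-\sum_xu_I(x)u_{I'}(x)$. In all cases, Lemma~\ref{lem-W} gives $\|Y\|_p\le C_p\sqrt n$. The cross terms in one generation of the tree of $[0,n]$ are independent, and so are the contributions of the leaves. The Marcinkiewicz--Zygmund inequality, applied to each generation, gives
\begin{equation}\label{mom}
\|\widehat X_n\|_p\le C_p\log n.
\end{equation}

\subsection{Smoothing the cross term}
Fix a smooth probability density $\chi$ supported in the unit ball of $\mathbb R^3$, and let $\chi_\varepsilon=\varepsilon^{-3}\chi(\cdot/\varepsilon)$. The next lemma is a quantitative form of Le Gall's comparison between intersections of ranges and of local times \cite{LG}.

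\begin{lemma}\label{lem-smooth}
For $I,I'$ as above and $n^{-1/10}\le\varepsilon\le1$,
\[
\Big\|\frac Y{\sqrt n}+\frac\theta{n^2}\sum_{i\in I,\,j\in I'}\chi_\varepsilon\Big(\frac{S_j-S_i}{\sqrt n}\Big)\Big\|_2\le C\varepsilon^{1/4}.
\]
\end{lemma}
\begin{proof}
Seen from their common endpoint, the two pieces are independent walks. Let $\ell,\ell'$ be their local times, and $a=|I|$. For a random function $u$ on $\Z^3$, define $[u]^4=\sum_{x,y}(\E[u(x)u(y)])^2$. For independent $u,u'$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big\|\sum_xu(x)u'(x)\Big\|_2\le[u][u'].
\end{equation}
Let $u_A(x)$ be the indicator that the first walk meets $x+A$. By Kac's bound, $[\ell]$, $[u_A]$ and $[u_I]$ are $O(n^{1/4})$.

For a unit vector $v$, \eqref{gauss} and \eqref{lclt} give $|p_{k+1}(x+v)-p_k(x)|\le C(1+k)^{-1/2}q_k(x)$. Hence $\sup_j|G_j(x+v)-G_j(x)|\le C\langle x\rangle^{-2}$. Using this for $|x|>10|h|$, and \eqref{gauss} otherwise, we get
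\begin{equation}\label{shift}
\sum_x\sup_j|G_j(x+h)-G_j(x)|^2\le C|h|.
\end{equation}
Now $\E[\ell(x)\ell(y)]=\mathsf m(x,y-x)+\mathsf m(y,x-y)-\ind\{x=y\}G_a(x)$, with the symmetric kernel $\mathsf m(x,z)=\sum_{i\le a}p_i(x)G_{a-i}(z)$. By \eqref{shift}, shifting one argument of $\mathsf m$ by $h$ changes it by at most $C|h|\sqrt n$ in squared $\ell^2$ norm. Therefore
\begin{equation}\label{shift2}
[\ell(\cdot+h)-\ell]\le C|h|^{1/4}n^{1/8}.
\end{equation}

Next let $\zeta=u_A-\cp(A)\ell$. By a last exit decomposition,
\[
\E u_A(x)=\sum_{v\in A}\sum_{k\le a}p_k(x+v)\big(e_A(v)+O((1+a-k)^{-1/2})\big).
\]
Splitting the error at $a-k=|x|^2$ gives $|\E\zeta(x)|\le C\langle x\rangle^{-2}$, uniformly in $a$. We deduce that
\begin{equation}\label{two}
|\E[\zeta(x)\zeta(y)]|\le C\,\pp\big(\R_n\text{ meets }\{x,y\}+V\big)\langle x-y\rangle^{-2}.
\end{equation}
Indeed, restart the walk at its first visit to $\{x,y\}+V$, say in $x+V$. Kac's bound suffices if $|x-y|\le20$. Otherwise, let $H$ be the exit time of the ball of center $x$ and radius $|x-y|/2$. Write $\zeta(x)=\zeta_1+\zeta_2$, where $\zeta_1$ is the value for the walk stopped at $H$. Then $\E|\zeta_1|\le C$, and the mean of $\zeta(y)$ given the past of $H$ is $O(|x-y|^{-2})$. Also $|\zeta_2|$ is at most $C$ times the time spent in $x+V$ after $H$, so $\E|\zeta_2\zeta(y)|\le C|x-y|^{-2}$ by Kac's bound. This proves \eqref{two}.

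By \eqref{two} and \eqref{gauss}, $[\zeta]\le Cn^{1/8}$. The same holds for $u_I-\ell$, whose two-point function vanishes off the diagonal. With $\mathcal J_h=\sum_x\ell(x)\ell'(x+h)$, we conclude from \eqref{CS} and \eqref{shift2} that
\[
\|Y+\theta\mathcal J_h\|_2\le Cn^{3/8}\langle h\rangle^{1/4}.
\]
Average over $h$ with the weights $\chi_r(h)$, $r=\varepsilon\sqrt n$, whose sum is $1+O(1/r)$.
\end{proof}

\subsection{Conditioning on a Brownian skeleton}
We split $\widehat X_n$ into a universal Brownian functional and an independent Gaussian. For Brownian self-intersections, the appearance of an independent Gaussian goes back to Yor \cite{Y}.

Let $B$ be a Brownian motion with covariance $\frac t3\mathrm{Id}$, and $S^{(n)}(t)=S_{\lfloor nt\rfloor}/\sqrt n$, for $t\in[0,1]$. Given a large integer $m$, let $\widehat B(t)=B(\lfloor m^{100}t\rfloor/m^{100})$ and $\cB=\sigma(\widehat B)$. Set $D=10^4$.

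\begin{lemma}\label{lem-couple}
There is a bounded centered function $\Gamma_m$ of $\widehat B$, the same for the three functionals, with the following property. If $m^D\le n\le m^{2D}$, one can couple $S$ and $B$ so that
\begin{equation}\label{cond}
\big\|\sup|S^{(n)}-\widehat B|\big\|_2\le Cm^{-33},\qquad\big\|\E[\widehat X_n\mid\cB]-\theta\Gamma_m\big\|_2\le C\frac{\log n}m.
\end{equation}
Moreover, there is $w\ge0$ with $w=v_n-\theta^2\E\Gamma_m^2+O(m^{-1/3})$ such that, for all real $t$,
\begin{equation}\label{char}
\big|\E e^{it\widehat X_n}-e^{-wt^2/2}\,\E e^{it\theta\Gamma_m}\big|\le C(1+|t|)^3m^{-1/3}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Pi_k$ be the partition with endpoints $\lfloor jn/k\rfloor$, and $k_*=m^{102}$. A walk of at most $n$ steps can be coupled with a Brownian motion so that their maximal distance is $O(n^{3/10})$ in $L^2$ (Skorokhod embedding, \cite[Chapter 3]{LL}). Use this to couple the $j$-th piece of $\Pi_{k_*}$ with the increments of $B$ on $[(j-1)/k_*,j/k_*]$, independently for each $j$. Multiplying each pair by a fair sign, we make its law invariant under $x\mapsto-x$. Then $\|\sup|S^{(n)}-B|\|_2\le Ck_*n^{-1/5}\le Cm^{-1800}$, and the first bound in \eqref{cond} follows.

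For $k\in\{m,k_*\}$, let $\varepsilon=(km)^{-4}$ and
\[
\Xi_k(f)=\int_0^1\!\!\int_0^1\ind\{\lfloor ks\rfloor<\lfloor kt\rfloor\}\,\chi_\varepsilon(f(t)-f(s))\,ds\,dt.
\]
This functional is $C(km)^{16}$-Lipschitz for the supremum norm. The cross term $Y_{\Pi_k}$ is a sum of $k-1$ terms to which Lemma~\ref{lem-smooth} applies. Replacing sums by integrals costs $O(k\varepsilon^{-3}/n)$. Thus $\|Y_{\Pi_k}/\sqrt n+\theta\,\Xi_k(S^{(n)})\|_2\le C/m$, and so
\begin{equation}\label{Xi}
\big\|Y_{\Pi_m}/\sqrt n+\theta\,\Xi_m(\widehat B)\big\|_2+\big\|Y_{\Pi_{k_*}}/\sqrt n+\theta\,\Xi_{k_*}(B)\big\|_2\le C/m.
\end{equation}
Define $\Gamma_m=\E[\Xi_{k_*}(B)]-\E[\Xi_{k_*}(B)\mid\cB]$.

For $I\in\Pi_{k_*}$, the mean of $\overline X(I)$ given the corresponding increment of $B$ is an even centered function of a Gaussian vector. Its Hermite expansion therefore starts in degree $2$. Each increment of $\widehat B$ is the sum of $m^2$ such vectors, and has correlation $1/m$ with each. By Mehler's formula and \eqref{mom},
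\[
\|\E[\overline X(I)\mid\cB]\|_2\le m^{-2}\|\overline X(I)\|_2\le Cm^{-53}\sqrt n\log n.
\]
These variables form $m^{100}$ independent groups of $m^2$ terms, so their sum has norm at most $Cm^{-1}\sqrt n\log n$. With \eqref{Xi}, this proves \eqref{cond}.

For $I\in\Pi_m$, let $\xi_I=(X(I)-\E[X(I)\mid\cB])/\sqrt n$. Since $\Xi_m(\widehat B)$ is $\cB$-measurable, \eqref{Xi} shows that $\widehat X_n-\E[\widehat X_n\mid\cB]$ is within $C/m$ of $\sum_I\xi_I$ in $L^2$. Put $w=\sum_I\E\xi_I^2$. The estimate on $w$ follows from orthogonality, \eqref{mom} and \eqref{cond}.

Given $\cB$, the $\xi_I$ are independent and centered, and their conditional variances are independent random variables. Also $\|\xi_I\|_4\le Cm^{-1/2}\log n$. Hence the sum of the conditional variances is within $Cm^{-1/2}(\log n)^2$ of $w$ in $L^2$, and $\sum_I\E|\xi_I|^3\le Cm^{-1/2}(\log n)^3$. Replacing the $\xi_I$ one at a time by conditionally Gaussian variables gives
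\[
\E\big|\E[e^{it\sum_I\xi_I}\mid\cB]-e^{-wt^2/2}\big|\le C(1+|t|)^3m^{-1/3}.
\]
Together with \eqref{cond}, this proves \eqref{char}.
\end{proof}

\subsection{Variance and mod-Gaussian convergence}
With $m=\lfloor n^{1/D}\rfloor$, Lemma~\ref{lem-couple} applies with the same $\Gamma_m$ to all lengths between $n$ and a fixed multiple of $n$. We use this to compare $n$ with any $n'\in[n,2n]$. A polynomially small difference implies convergence at polynomial speed, by summing over dyadic scales.

\paragraph{The variance.} Fix an integer $q\ge1$. Cut a walk into pieces of lengths $qn'$ and $n'$, and couple them with independent Brownian motions. By Lemma~\ref{lem-smooth} with $\varepsilon=m^{-8}$ and \eqref{cond}, their cross term satisfies $\|Y/\sqrt{n'}-\theta\Theta\|_2\le C_q/m$. Here $\Theta$ is a function of the two skeletons which depends only on $m$ and $q$. Expanding the variance, and using \eqref{mom} and \eqref{cond}, we find
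\[
(q+1)v_{(q+1)n'}-qv_{qn'}-v_{n'}=\theta^2\big(\var\Theta+2\cov(\Theta,\sqrt q\,\Gamma_m+\Gamma'_m)\big)+O_q\Big(\frac{\log n}m\Big),
\]
where $\Gamma'_m$ corresponds to the second piece. The factor of $\theta^2$ depends neither on $n'$ nor on the functional. So the left side converges at polynomial speed. Summing over $q$, we get
\[
v_{qn}-v_n=\theta^2c_q+O_q(n^{-\delta}),
\]
with the same $c_q$ for the three functionals.

For $|\R_n|$, we know from \cite{JP} that $v_n/\log n$ has a positive limit. Taking $n=q^j$ shows that $c_q=\alpha^2\log q$ for some $\alpha>0$. For any of the functionals, $z_n=v_n-\alpha^2\theta^2\log n$ thus satisfies $z_{qn}-z_n=O_q(n^{-\delta})$. Hence $z^*(n)=\lim_jz_{2^jn}$ exists, and $z_n=z^*(n)+O(n^{-\delta})$. Moreover $z^*(q)-z^*(1)=\lim_j(z_{q2^j}-z_{2^j})=0$ for every $q$. This proves Theorem~\ref{th-var} for $d=3$, up to the value of $\alpha$.

\paragraph{Proof of Proposition~\ref{prop-3}.} Since $v_{n'}=O(\log m)$, we can fix $t_0\le1$ with $e^{v_{n'}t_0^2/2}\le m^{1/12}$. For $|t|\le t_0$, Lemma~\ref{lem-couple} then gives
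\begin{equation}\label{univ}
\Psi_{n'}(t)=e^{(\theta t)^2\E\Gamma_m^2/2}\,\E e^{i\theta t\Gamma_m}+O(m^{-1/4}).
\end{equation}
So $f=\Psi_{n'}-\Psi_n$ is $O(m^{-1/4})$. By \eqref{mom}, its $j$-th derivative is $O(m^{1/12}(\log n)^j)$. The interpolation inequality on $[-t_0,t_0]$,
\[
\|f^{(k)}\|_\infty\le C_k\big(\|f\|_\infty+\|f\|_\infty^{3/4}\|f^{(4k)}\|_\infty^{1/4}\big),
\]
yields $\|f^{(k)}\|_\infty\le C_km^{-1/8}$ for every $k$. Thus $\Psi_n$ and its derivatives converge at speed $O(n^{-\delta})$. By \eqref{univ}, the limit has the form $\Psi(\theta t)$, with the same $\Psi$ near $0$ for the three functionals. As $\Psi(0)=1$, we can decrease $t_0$ so that it has no zero. Differentiating $\log\Psi_n$ at $0$ gives \eqref{cum3}, with the same $\gamma_k$ for the three functionals.

Finally take $m=\lceil n^{1/(2D)}\rceil$. The inequality $w\ge0$ for the length $m^D$ gives $\theta^2\E\Gamma_m^2\le v_{m^D}+o(1)$. For the length $n$, we then have $w\ge v_n-v_{m^D}-o(1)\ge c\log n$. The bound for $t_0\le|t|\le\log n$ follows from \eqref{char}, after decreasing $\delta$.\qed

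\section{Second Term of the Variance}\label{sec-var}
We prove Theorem~\ref{th-var} for $d\ge4$. For $i<j$, let
\[
D_{ij}=-\sum_Ac_A\,\#\{x:\ i\text{ and }j\text{ are consecutive times of visit to }x+A\}.
\]
This variable is bounded, depends only on the steps in $[i,j]$, and vanishes unless $(i,j)$ is a contact. A visited set has one more visit than it has pairs of consecutive visits. So by \eqref{incl}, $X_n=n+1+\sum_{0\le i<j\le n}D_{ij}$. Let $\delta_n=\E D_{0n}$ and
\begin{equation}\label{wn}
w_n=2\cov(D_{0n},X_n)-\var D_{0n}+2\sum_{0<i<j<n}\cov(D_{0j},D_{in}).
\end{equation}
Both $\delta_n$ and $\var D_{0n}$ are $O(n^{-d/2})$. Grouping pairs of intervals according to their convex hull gives $\var X_n=\sum_{m\le n}(n+1-m)w_m$. Once $(w_m)$ is known to be summable, we therefore have
\begin{equation}\label{sumup}
\begin{split}
\mu_n:=\E X_n-a_1n&=a_1-\sum_m\min(m,n+1)\,\delta_m,\\
\var X_n-a_2n&=a_2-\sum_m\min(m,n+1)\,w_m.
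\end{split}
\end{equation}
Set $r_n=n^{-d/2}\psi_d(n)$ and $\beta=\omega\theta$, so that $\beta=4\theta/\pi^2$ when $d=4$. To deal with parity, write $x_n\approx y_n$ when $x_n=O(|y_n|)$ and $x_n+x_{n+1}\sim2y_n$. By \eqref{sumup}, it suffices to prove that
\begin{equation}\label{goal}
w_n=O(r_n),\qquad\text{and}\qquad w_n\approx8\beta^2r_n\ \text{ if }d=4.
\end{equation}

\medskip\noindent\underline{Step 1.} Let $u,v\in V$, and let $A,A'\subset V$ be possibly empty. We claim that
\begin{multline}\label{taboo}
\pp_u\big(S_t=x+v,\ S_k\notin A\cup(x+A')\text{ for }0<k<t\big)\\
=e_A(u)e_{A'}(v)p_t(x+v-u)+o(q_t(x)).
\end{multline}
This holds as $x\to\infty$ uniformly in $t$, and also as $t\to\infty$ when $x=0$ and $A=A'$. Indeed, we may assume $t\ge|x|-2$. Paths with a forbidden visit during $[k,t-k]$ have mass at most $C\sum_{s=k}^{t-k}(s(t-s))^{-d/2}\le Ck^{1-d/2}t^{-d/2}$. For fixed $k$, condition on the first and last $k$ steps, and use \eqref{gauss} and \eqref{lclt}. This gives \eqref{taboo} with error $o(t^{-d/2})$. The error is also $O(q_t(x))$, and we take the geometric mean of the two bounds, halving the constant in $q_t$.

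For $u,v\in A$, let $F_n(u,v)$ be the probability that the walk from $u$ first returns to $A$ at time $n$ and at site $v$. Then $\delta_n=-\sum_Ac_A\sum_{u,v\in A}F_n(u,v)$. For $d=4$, \eqref{taboo} gives $\delta_n\approx-\beta n^{-2}$, and hence $\mu_n\sim\beta\log n$.

\medskip\noindent\underline{Step 2.} We treat the last sum in \eqref{wn}. First,
\[
\sum_{0<i<j<n}\delta_j\delta_{n-i}=\sum_{j,k<n,\ j+k>n}\delta_j\delta_k.
\]
One index exceeds $n/2$, and if the other equals $j$, it takes at most $j$ values. So this sum is $O(r_n)$. For $d=4$, the terms with $j,k>\varepsilon n$ contribute $O_\varepsilon(n^{-2})$. For $j\le\varepsilon n$, the sum of the $\delta_k$ is $-\beta jn^{-2}(1+O(\varepsilon))+O(n^{-2})$. The total is thus equivalent to $2\beta^2r_n$.

Next, cut the path at times $i$ and $j$. Then $\E[D_{0j}D_{in}]$ is a sum over $A,A'$, over $x\in\Z^d$, and over $u,v\in A$ and $u',v'\in A'$, of $c_Ac_{A'}$ times the probabilities of three legs. The first goes from $u$ to $x+u'$ and avoids $A$. The second goes from $x+u'$ to $v$ and avoids $A\cup(x+A')$. The third goes from $v$ to $x+v'$ and avoids $x+A'$. Their durations satisfy $t_1+t_2+t_3=n$. Bounding the longest leg by $Cn^{-d/2}$, we get
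\[
\sum_{t_1+t_2+t_3=n}q_{t_1}(x)q_{t_2}(x)q_{t_3}(x)\le Cn^{-d/2}\langle x\rangle^{4-2d}e^{-c|x|^2/n},
\]
whose sum over $x$ is $O(r_n)$.

When $d=4$, bounded $x$ contribute $o(r_n)$, so we may apply \eqref{taboo} to each leg. The escape probabilities, with the weights $c_Ac_{A'}$, sum to $\theta^2$. Each of them multiplies a sum
\[
\sum_x\sum_{t_1+t_2+t_3=n}p_{t_1}(x+y_1)p_{t_2}(x+y_2)p_{t_3}(x+y_3)\approx3\omega^2r_n,
\]
with fixed $y_1,y_2,y_3$. To check this estimate, note that triples with two durations above $\varepsilon n$ contribute $O_\varepsilon(n^{-2})$. If $t_1,t_2\le\varepsilon n$, then $p_{t_3}+p_{t_3+1}=2\omega n^{-2}(1+O(\varepsilon+|x|^2/n))$ at $x+y_3$. The term $|x|^2/n$ contributes $O(n^{-2})$, and $\sum_{t_1,t_2\le\varepsilon n}p_{t_1+t_2}(y_1-y_2)\sim\omega\log n$. There are three choices for the long leg.

Altogether, $\sum\cov(D_{0j},D_{in})$ is $O(r_n)$, and it is $\approx(3-2)\beta^2r_n$ when $d=4$.

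\medskip\noindent\underline{Step 3.} We turn to $\cov(D_{0n},X_n)$. If $|y|\le2$ and $y$ has the parity of $n$, then by \eqref{lclt},
\begin{align*}
\cov(X_n,\ind\{S_n=y\})&=\sum_{m=1}^n(n+1-m)\,\E\big[D_{0m}\big(p_{n-m}(y-S_m)-p_n(y)\big)\big]\\
&=2\omega\sum_{m=1}^n(n+1-m)\,\delta_m\big((n+1-m)^{-d/2}-n^{-d/2}\big)+O(n^{-d/2}).
\end{align*}
The last sum is $O(r_n)$. For $d=4$, the ranges $m\le\varepsilon n$ and $m\ge(1-\varepsilon)n$ contribute $-2\beta r_n$ and $-\beta r_n$ to it, up to factors $1+O(\varepsilon)$. The rest is $O_\varepsilon(n^{-2})$. So the covariance is $-(3\beta+o(1))p_n(y)\log n$.

Fix $A$, and consider the matrices $P_n(u,v)=p_n(v-u)$ and $F_n(u,v)$ indexed by $A$. Define $\dot P_n$ and $\dot F_n$ as the expectations of $X_n-a_1n$ over the same events. By the above, $\dot P_n=O(r_n)$, and $\dot P_n=-(2\beta+o(1))P_n\log n$ if $d=4$. Let $*$ be convolution in time, with unit $\mathbb I$. Cutting at the first return to $A$ gives
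\[
P=\mathbb I+F*P,\qquad\dot P=\dot F*P+F*\dot P+E,
\]
where $E_n$ is the contribution of the cross term at that return. We bound the cross term by the number of contacts across the return time, and cut the path into four legs:
\[
|E_n|\le C\sum_x\sum_{t_1+\dots+t_4=n}\prod_{k=1}^4q_{t_k}(x)\le Cn^{-d/2}\sum_x\langle x\rangle^{6-3d}\le Cn^{-d/2}.
\]
Solving for $\dot F$, we find $\dot F=((\mathbb I-F)*\dot P-E)*(\mathbb I-F)$. Hence $\dot F_n=O(r_n)$.

For $d=4$, since $F_n$ and $E_n$ are $o(r_n)$, only the terms where $\dot P$ carries all but a bounded part of the time matter at first order. The row and column sums of $\sum_j(\mathbb I-F)_j$ are given by $e_A$. Using also \eqref{taboo} and $\mu_n\sim\beta\log n$, we get
\[
\dot F_n(u,v)-\mu_nF_n(u,v)=-3\beta\,e_A(u)e_A(v)p_n(v-u)\log n+o(r_n).
\]
Now $\cov(D_{0n},X_n)=-\sum_Ac_A\sum_{u,v}(\dot F_n-\mu_nF_n)(u,v)$. This is $O(r_n)$, and it is $\approx3\beta^2r_n$ when $d=4$. With Step 2, this proves \eqref{goal}.\qed

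\section{Edgeworth Expansion}\label{sec-edge}
\subsection{A bound on the characteristic function}
We extract a binomial component from $X_n$ by local modifications of the path. A modification of this kind gives the lower bound on the variance in \cite{AS}.

\begin{lemma}\label{lem-arith}
Let $d\ge3$. There is $c>0$ such that $|Z_n(t)|\le e^{-cnt^2}+C_pn^{-p}$ for every $p$ and all $|t|\le\pi$.
\end{lemma}
\begin{proof}
Let $v_1,v_2$ be two coordinate vectors, and cut time into blocks of $2h+2$ steps, with $h$ a large constant. A block is \emph{special} if its first $h$ and last $h$ steps equal $v_1$, and its two middle steps are $(-v_1,v_1)$ (type $0$) or $(v_2,-v_2)$ (type $1$). If it starts from $x$, its \emph{tip} is $z=x+hv_1+v_2$. A block of type $0$ visits a segment, and a block of type $1$ visits the same segment and the tip.

Let $S^*$ be the path in which all special blocks are given type $0$. Given $S^*$, the types are independent and uniform. A special block is \emph{free} if, outside this block, $S^*$ stays at distance more than $3$ from its tip $z$. All other tips are then at distance more than $2$ from $z$. Changing a free block from type $0$ to type $1$ adds $z$ to the boundary. The only neighbor of $z$ in the range is $z-v_2$, which stays in the boundary because $z-2v_2$ is not visited. So $X_n$ increases by exactly $1$, whatever the other types are. If $\mathcal N$ is the number of free blocks, it follows that $|Z_n(t)|\le\E|\cos(t/2)|^{\mathcal N}$.

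It remains to show that $\pp(\mathcal N<cn)\le C_pn^{-p}$. Form $k=\lfloor n^{1/4}\rfloor$ consecutive groups with the same, maximal, number of blocks. Let $\mathcal N_j$ count the special blocks of group $j$ whose tip is at distance more than $3$ from the rest of the walk $S$ within that group. The $\mathcal N_j$ are independent and at most $n/k$. By transience, $\E\mathcal N_j\ge cn/k$ if $h$ is large. By Hoeffding's inequality, $\sum_j\mathcal N_j\ge cn/2$ outside an event of probability $e^{-c'k}$.

If a block counted in $\mathcal N_j$ is not free, then $S$ comes within distance $4$ of the center of its segment at some time outside group $j$. So the number of such blocks is at most $2\sum_sW_{4,n}(s)$, where $s$ runs over the ends of the groups. By Lemma~\ref{lem-W}, this is $O(n^{3/4})$ in every $L^p$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}
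Let $\epsilon=n^{-1/2}$ if $d\ge4$, and $\epsilon=(\log n)^{-1/2}$ if $d=3$. By \eqref{cum4}, \eqref{cum3} and Theorem~\ref{th-var}, for $k\ge3$,
\begin{equation}\label{lam}
\lambda_k=O(\epsilon^{k-2})\ \text{ if }d\ge4,\qquad\lambda_k=O(\epsilon^k)\ \text{ if }d=3.
\end{equation}
Fix $r$. Let $\phi(u)=\E e^{iu\overline X_n/\sigma_n}$ and $U=M\sqrt{\log(1/\epsilon)}$, with $M$ large. For $|u|\le U$, we claim that
\begin{equation}\label{taylor}
\log\phi(u)=-\frac{u^2}2+\sum_{k=3}^{r+2}\lambda_k\frac{(iu)^k}{k!}+O(\epsilon^{r+1/2}).
\end{equation}
If $d\ge4$, sum the bound of Proposition~\ref{prop-4} over the tree of $[0,n]$. This gives $|\partial_t^{r+3}\log Z_n|\le n(\log n)^C$ for $|t|\le U/\sigma_n$, so the Taylor remainder is $O(\epsilon^{r+1}(\log n)^C)$. If $d=3$, then $\phi(u)=e^{-u^2/2}\Psi_n(u/\sqrt{v_n})$. Each derivative of $\log\Psi_n$ is bounded on $[-t_0,t_0]$, so the remainder is $O((\epsilon U)^{r+3})$. This proves \eqref{taylor}. Exponentiating it shows that, on $[-U,U]$, $\phi$ is within $O(\epsilon^{r+1/2})$ of the Fourier transform of $\cE_{n,r}$.

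Next, $\int_{U\le|u|\le\pi\sigma_n}|\phi(u)|\,du=O(\epsilon^r)$ if $M$ is large. For $d\ge4$, this follows from Lemma~\ref{lem-arith}. For $d=3$, put $t=u/\sqrt{v_n}$. Proposition~\ref{prop-3} bounds $|\phi(u)|$ by $Ce^{-u^2/2}$ when $|t|\le t_0$, and by $Cn^{-\delta}$ when $t_0\le|t|\le\log n$. Lemma~\ref{lem-arith} covers $|t|\ge\log n$. The Fourier transform of $\cE_{n,r}$ also has $L^1$ norm $O(\epsilon^r)$ outside $[-U,U]$. By Fourier inversion,
\[
\sup_m|\sigma_n\pp(X_n=m)-\cE_{n,r}(x_m)|=O(\epsilon^r).
\]
In the sum of Theorem~\ref{th-main}, the terms with $|x_m|\le1/\epsilon$ therefore contribute $O(\epsilon^{r-1})$. So do the others, since by \eqref{lam} each moment of $\overline X_n/\sigma_n$ is bounded.

Now apply these two bounds with $r+4$ in place of $r$. The difference $\cE_{n,r+4}-\cE_{n,r}$ is a finite combination of the functions $\varphi H_p$, with indices satisfying $\sum(k-2)j_k\ge r+1$, and hence $\sum kj_k\ge r+3$. By \eqref{lam}, its coefficients are $O(\epsilon^{r+1})$ if $d\ge4$, and $O(\epsilon^{r+3})$ if $d=3$.\qed

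\subsection{Proof of Corollary~\ref{cor}}
We follow Esseen's computation for independent lattice variables \cite{E}. For $x\in[x_m,x_{m+1})$, let $y=x_m+1/(2\sigma_n)$. Theorem~\ref{th-main} with $r=1$ and the midpoint rule give
\[
\pp(\overline X_n\le x\sigma_n)-\Phi(x)=\varphi(x)\Big(y-x+\frac{\lambda_3}6(1-x^2)\Big)+O(\epsilon'),
\]
where $\epsilon'=1/n$ if $d\ge4$, and $\epsilon'=(\log n)^{-2}$ if $d=3$. On each such interval, $y-x$ runs between $\pm1/(2\sigma_n)$. Both $\varphi(x)$ and $|1-x^2|\varphi(x)$ are maximal at $0$. The supremum is therefore $(2\pi)^{-1/2}(1/(2\sigma_n)+|\lambda_3|/6)+O(\epsilon')$. It remains to insert \eqref{cum4}, \eqref{cum3} and Theorem~\ref{th-var}.\qed

\appendix
\begin{center}{\bf Appendix}\end{center}
\section{The Constants in Dimension Three}
By Section~\ref{sec-3}, we may compute $\alpha$ and $\gamma_3$ from $Q_n=Q([0,n])$. The diagrams below are those of the perturbation theory of the Edwards model \cite{MN}. Write $\alpha_0=\sqrt{27/(2\pi^2)}=2\sqrt\pi\,\omega$.

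Let $T$ be large, and let $\mathsf n$ be independent of the rest, with $\pp(\mathsf n>i)=(1-1/T)^i$. Set $Q=Q_{\mathsf n}$, $u=u_{[0,\mathsf n]}$ and $g=\sum_i(1-1/T)^ip_i$, so that $\sum_xg(x)=T$. Since $\E\tau_i^k=k!$, Kac's bound becomes an identity:
\[
\E\prod_ju(x_j)=\sum_\pi\prod_jg(x_{\pi(j)}-x_{\pi(j-1)}).
\]
Expand $Q^k$ with this formula. Two adjacent occurrences of a summation variable produce a factor $g(0)$, which combines with the linear part of $Q$ into $\nu=g(0)-G(0)$. So $\E Q^k/k!$ is a sum over words in $k$ letters, up to relabeling, in which each letter occurs once or twice and adjacent letters differ. A letter occurring once has weight $\nu$, each adjacent pair has weight $g$, and summing over the first position gives $T$.

For $k=2$ the words are $ab$, $aba$, $abab$. For $k=3$ there are fifteen. In the order of the terms below, they are: $abc$; $abca$; $abcb$ and $abac$; $abcba$; $abcbc$ and $ababc$; the three insertions of $c$ inside $abab$; $abcabc$, $abacbc$, $abcacb$ and $abcbac$; $abcbca$. Let $*$ now be convolution in space, and set
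\[
\mathsf B=g^{*2}(0),\qquad\Sigma=\sum_xg(x)^3,\qquad\mathsf K=\sum_{x,y}g(x)^2g(y)^2g(x-y).
\]
Then
\begin{align*}
\tfrac12\E Q^2&=\nu^2T^2+\nu T\mathsf B+T\Sigma,\\
\tfrac16\E Q^3&=\nu^3T^3+\nu^2Tg^{*3}(0)+2\nu^2T^2\mathsf B+\nu T\mathsf B^2+2\nu T^2\Sigma\\
&\qquad+3\nu T\sum g^2g^{*2}+4T\mathsf K+T\sum g^3g^{*2}.
\end{align*}

By \eqref{lclt}, $\nu=-\alpha_0T^{-1/2}+O(1/T)$, $\mathsf B=\frac12\alpha_0T^{1/2}+O(1)$ and $g^{*3}(0)\sim\frac18\alpha_0T^{3/2}$. Let $\mu=\sqrt{6/T}$. When $\mu|x|$ stays in a compact subset of $(0,\infty)$, \eqref{lclt} also gives $g(x)\sim3e^{-\mu|x|}/(2\pi|x|)$ and $g^{*2}(x)\sim\mathsf Be^{-\mu|x|}$. For domination we have $g(x)\le C\langle x\rangle^{-1}e^{-c\mu|x|}$ by \eqref{gauss}, and $0\le\mathsf B-g^{*2}(x)\le C|x|$ by \eqref{shift}. Riemann sums now yield
\[
\sum g^2g^{*2}\sim\frac{\alpha_0^2}6T,\qquad\sum g^3(\mathsf B-g^{*2})\sim\frac{\alpha_0^3}2\log\frac43\;T^{1/2},\qquad\mathsf K\sim\alpha_0^3\,\mathcal I\,T^{1/2}.
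\]
For the last one, we use Plancherel's formula. The Fourier transforms of $e^{-|x|}/(4\pi|x|)$ and of its square are $1/(1+p^2)$ and $\arctan(p/2)/(4\pi p)$, which leads to
\[
\mathcal I=\frac2\pi\int_0^\infty\frac{\arctan^2(p/2)}{1+p^2}\,dp=\frac2\pi\int_0^{\pi/2}\Big(s+\sum_{j\ge1}\frac{(-1/3)^j}j\sin2js\Big)^2ds.
\]
Expanding the square gives the value $\mathcal I=0.51343\ldots$ stated in Proposition~\ref{prop-3}. Finally, $g(x)\sim3/(2\pi|x|)$ for $1\ll|x|\ll\sqrt T$, so that $\Lambda:=\Sigma/\alpha_0^2\sim\frac12\log T$. Collecting terms,
\begin{equation}\label{A1}
\begin{split}
\E Q^2&=\alpha_0^2T\big(2\Lambda+1+o(1)\big),\\
\E Q^3&=\alpha_0^3T^{3/2}\big(-9\Lambda-\tfrac{15}4+24\,\mathcal I-3\log\tfrac43+o(1)\big).
\end{split}
\end{equation}

On the other hand, $\E Q_n=-\sum_k\min(k,n)p_k(0)=-2\alpha_0\sqrt{n/\pi}+O(1)$. By Section~\ref{sec-3}, $\var Q_n=\alpha^2n(\log n+b+o(1))$ for some $b$, and the third cumulant of $Q_n$ is $-(\gamma_3+o(1))\alpha^3n^{3/2}$. We average over $\mathsf n$, using $\E\mathsf n^p\sim\Gamma(p+1)T^p$ with a polynomially small relative error, and
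\[
\E[\mathsf n^p\log\mathsf n]=T^p\big(\Gamma(p+1)\log T+\Gamma'(p+1)+o(1)\big).
\]
The leading term of $\E Q^2$ shows that $\alpha=\alpha_0$. Then
\begin{equation}\label{A2}
\begin{split}
\E Q^2&=\alpha^2T\big(\log T+b+\tfrac{\Gamma'}\Gamma(2)+\tfrac4\pi+o(1)\big),\\
\E Q^3&=\alpha^3T^{3/2}\big(-\tfrac34\sqrt\pi\,\gamma_3-\tfrac92\big(\log T+b+\tfrac{\Gamma'}\Gamma(\tfrac52)\big)-\tfrac6\pi+o(1)\big).
\end{split}
\end{equation}
We eliminate $\log T+b$ between \eqref{A1} and \eqref{A2}, using $\frac{\Gamma'}\Gamma(\frac52)-\frac{\Gamma'}\Gamma(2)=\frac53-2\log2$. The terms in $\Lambda$ cancel, and we are left with
\[
-\tfrac34\sqrt\pi\,\gamma_3=24\,\mathcal I-3\log\tfrac43+\tfrac{33}4-9\log2-\tfrac{12}\pi,
\]
which is \eqref{gamma3}.\qed

\begin{thebibliography}{BKYY}
\bibitem[AS]{AS} {\bf A. Asselah, B. Schapira}, {\it Boundary of the range of transient random walk}, Probab. Theory Related Fields 168 (2017), 691--719.
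\bibitem[BK]{BK} {\bf R. F. Bass, T. Kumagai}, {\it Laws of the iterated logarithm for the range of random walks in two and three dimensions}, Ann. Probab. 30 (2002), 1369--1396.
\bibitem[BKYY]{BKYY} {\bf I. Benjamini, G. Kozma, A. Yadin, A. Yehudayoff}, {\it Entropy of random walk range}, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010), 1080--1092.
\bibitem[BY]{BY} {\bf N. Berestycki, A. Yadin}, {\it Condensation of random walks and the Wulff crystal}, arXiv:1305.0139.
\bibitem[DGK]{DGK} {\bf G. Deligiannidis, S. Gou\"ezel, Z. Kosloff}, {\it Boundary of the range of a random walk and the F\o lner property}, Electron. J. Probab. 26 (2021).
\bibitem[E]{E} {\bf C.-G. Esseen}, {\it A moment inequality with an application to the central limit theorem}, Skand. Aktuarietidskr. 39 (1956), 160--170.
\bibitem[H]{H} {\bf J. M. Hammersley}, {\it Generalization of the fundamental theorem on subadditive functions}, Proc. Cambridge Philos. Soc. 58 (1962), 235--238.
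\bibitem[HHS]{HHS} {\bf R. van der Hofstad, F. den Hollander, G. Slade}, {\it A new inductive approach to the lace expansion for self-avoiding walks}, Probab. Theory Related Fields 111 (1998), 253--286.
\bibitem[JKN]{JKN} {\bf J. Jacod, E. Kowalski, A. Nikeghbali}, {\it Mod-Gaussian convergence: new limit theorems in probability and number theory}, Forum Math. 23 (2011), 835--873.
\bibitem[JP]{JP} {\bf N. C. Jain, W. E. Pruitt}, {\it The range of transient random walk}, J. Analyse Math. 24 (1971), 369--393.
\bibitem[LL]{LL} {\bf G. F. Lawler, V. Limic}, {\it Random walk: a modern introduction}, Cambridge University Press, 2010.
\bibitem[LG]{LG} {\bf J.-F. Le Gall}, {\it Propri\'et\'es d'intersection des marches al\'eatoires. I}, Comm. Math. Phys. 104 (1986), 471--507.
\bibitem[MN]{MN} {\bf M. Muthukumar, B. G. Nickel}, {\it Perturbation theory for a polymer chain with excluded volume interaction}, J. Chem. Phys. 80 (1984), 5839--5850.
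\bibitem[Ok]{Ok} {\bf I. Okada}, {\it The inner boundary of random walk range}, J. Math. Soc. Japan 68 (2016); arXiv:1407.2081.
\bibitem[WH]{WH} {\bf F. van Wijland, H. J. Hilhorst}, {\it Universal fluctuations in the support of the random walk}, J. Stat. Phys. 89 (1997); arXiv:cond-mat/9611202.
\bibitem[Y]{Y} {\bf M. Yor}, {\it Renormalisation et convergence en loi pour les temps locaux d'intersection du mouvement brownien dans $\mathbb R^3$}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985.
\end{thebibliography}
\end{document}
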